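\documentclass[10pt, reqno, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, lmodern}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\swapnumbers
\theoremstyle{definition}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}[Le]{Definition}
\newtheorem{Bem}[Le]{Remark}
\newtheorem{Theo}[Le]{Theorem}
\newtheorem{Prop}[Le]{Proposition}
\newtheorem{Bsp}[Le]{Example}
\newtheorem*{TheoB}{Theorem}

\title{The test module filtration without test elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 13A35; Secondary 14B05}

\begin{document}

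\begin{abstract}
St\"abler showed that the associated graded of the test module filtration along a hypersurface is a functor on $F$-regular Cartier crystals, that it commutes with \'etale pullback and finite pushforward, and that it equals $i^![1]$ on locally constant crystals when the hypersurface is smooth. We give a short proof which uses no test elements and no earlier results on test modules. The first two assertions are obtained over any noetherian ring of characteristic $p$, and the third over any $F$-finite regular ring.
\end{abstract}
\maketitle

\section*{Introduction}

Over the complex numbers, the graded pieces of the $V$-filtration of a regular holonomic $\mathcal{D}$-module compute nearby cycles. In characteristic $p>0$, Cartier crystals take the place of these $\mathcal{D}$-modules (\cite{BB11}, \cite{EK}), and St\"abler \cite{St16} proposed Blickle's test module filtration \cite{Bl} as a substitute for the $V$-filtration. His main theorem says that the associated graded has three properties which one expects of nearby cycles.

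This article gives a simpler proof of that theorem. Fix a principal ideal $\fa=(x)$ of a ring $R$. Write $\cA_R$ for the category of those $\kappa$-crystals which are represented by an $F$-regular module that is \emph{non-degenerate}, meaning that $x$ acts injectively on it. In \cite{St16} the ring is essentially of finite type over an $F$-finite field. We will not need this.

\begin{TheoB}
Let $R$ be a noetherian ring of characteristic $p$. There is a functor $\Gr_R$ from $\kappa$-crystals on $R$ to $\kappa$-crystals on $R/\fa$ with the following properties.
\begin{enumerate}[(i)]
\item The test module filtration of an $F$-regular non-degenerate $\kappa$-module $M$ exists and is discrete, and $\Gr_R M$ is its associated graded in the range $[0,1]$. In particular, this associated graded is a functor on $\cA_R$.
\item Let $f\colon \Spec S\to\Spec R$ be a morphism. If $f$ is essentially \'etale, then $f^!$ maps $\cA_R$ to $\cA_S$ and $f^!\Gr_R=\Gr_S f^!$. If $f$ is finite, then $f_*\Gr_S=\Gr_R f_*$.
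\item Let $R$ be regular and $F$-finite, and let $i\colon V(\fa)\to\Spec R$ be a regular hypersurface. Then every locally constant crystal $M$ lies in $\cA_R$, and $\Gr_R M\cong i^!M[1]$ naturally in $M$.
\end{enumerate}
\end{TheoB}
\begin{proof}
See Proposition \ref{discrete} and Theorems \ref{tau} and \ref{functor} for (i), Theorem \ref{commute} for (ii), and Theorem \ref{lc} for (iii).
\end{proof}

The finite case of (ii) needs a comment. In \cite{St16} the functor $\Gr_R$ has domain $\cA_R$, and \cite[Lemma 6.3]{St16} asserts that $f_*$ maps $\cA_S$ to $\cA_R$. With the definition of $F$-regularity used there, this can fail (Example \ref{example}). Our statement contains the one in \cite{St16} whenever both sides of the latter are defined. We also prove that, with the amended definition of test modules from \cite{BS19}, both sides are always defined and the theorem holds as stated.

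On the way we recover the transformation rules of \cite[Corollaries 6.18 and 8.5]{St16}, for arbitrary Cartier algebras.

\begin{TheoB}
Let $f\colon\Spec S\to\Spec R$ be essentially \'etale, let $\cC$ be a Cartier algebra on $R$ with base change $\cC'$, and let $M$ be a $\cC$-module whose test module exists. Then $\tau(f^*M,\cC')=f^*\tau(M,\cC)$. If $f$ is surjective, then $\tau(f^*M,\cC')\cap M=\tau(M,\cC)$.
\end{TheoB}
\begin{proof}
See Theorem \ref{etale}.
\end{proof}

The proof differs from the original in three places. First, we define the filtration by the formula $\kappa^e(x^{\lceil tp^e\rceil}M)$, which makes functoriality and both commutation rules formal. We compare it with the test module filtration directly from the definition of the latter. Second, to see that $F$-regularity ascends along \'etale maps we contract a submodule of $f^*M$ to $M$. This replaces the use of test elements, the reduction to regular domains and the generic trivialization in \cite[Theorem 6.15]{St16}. Third, part (iii) follows from a dual basis of $F_*R$, so that trace maps, plus closure and tight closure are not needed. Beyond definitions and textbook commutative algebra we use only Kunz's theorem, the invariance of Frobenius under \'etale base change, and a lemma of Gabber, whose proof we recall.

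Several ingredients are due to others. The formula for the filtration goes back to Blickle, Musta\c{t}\u{a} and Smith \cite{BMS08} for regular rings. For $F$-regular modules it was derived from the theory of test modules in \cite[Lemma 4.4]{BS16} and \cite[Section 2]{St19}, and the latter also uses our rule \eqref{rule}. Closest to our Section \ref{SecV} is the work of Takeuchi \cite[Section 2]{Ta}. He develops such a filtration for all $F$-pure modules, characterizes it intrinsically, and observes that it agrees with Blickle's in the $F$-regular non-degenerate case. The idea of deducing discreteness from a stabilization statement and multiplication by $p$ modulo $\mathbb{Z}$ comes from \cite{BMS09}, \cite{KLZ} and \cite[Section 5]{BSTZ}. Finally, the functorial properties of test modules have been extended to smooth, pristine and regular pullbacks in \cite{BS19}, \cite{CS25} and \cite{CS26}. These articles build on the theory of test elements, and they cover morphisms that we do not consider.

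Section \ref{SecCartier} recalls the definitions. The filtration is studied in Section \ref{SecV} and its associated graded in Section \ref{SecGr}. Parts (ii) and (iii) are proved in Sections \ref{SecFun} and \ref{SecLC}. Section \ref{SecEmb}, on which nothing else depends, treats the amended definition.

\subsection*{Conventions}
All rings are commutative, noetherian and of prime characteristic $p$, and Cartier modules are finitely generated. We fix the generator $x$ of $\fa$ and use the same letter for its image in any $R$-algebra $S$. We put $M_S=M\otimes_R S$. Expressions such as $\kappa^e x^a$ denote compositions of maps. Results are cited by their numbers in the arXiv versions.

\section{Cartier modules}\label{SecCartier}

We collect the notions from \cite{BB11} and \cite{Bl} that are needed to read the theorem.

An additive map $\phi\colon M\to M$ is \emph{Cartier linear of degree $e\geq 1$} if $\phi(r^{p^e}m)=r\phi(m)$ for all $r\in R$ and $m\in M$. Such a map sends submodules to submodules. It extends to localizations by $\phi(m/s^{p^e})=\phi(m)/s$, and taking images commutes with localization. A \emph{$\kappa$-module} is a module with one such map $\kappa$ of degree $1$. More generally, a Cartier algebra $\cC=\bigoplus_{e\ge0}\cC_e$ acts on a $\cC$-module through scalars in degree $0$ and through Cartier linear maps of degree $e$ in degree $e\geq1$.

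\begin{Le}[Gabber \cite{Ga}; see {\cite[Proposition 2.14]{BB11}}]\label{gabber}
If $\phi$ is a Cartier linear map on a finitely generated module $M$, then the chain $M_j=\phi^jM$ stabilizes.
\end{Le}
\begin{proof}
The supports of the $M_j/M_{j+1}$ decrease. After replacing $M$ by some $M_j$, they are all equal. If they are not empty, localize at a generic point of this common support. Then the chain is strictly decreasing, and $M/M_1$ is killed by an ideal $(y_1,\dots,y_n)$ primary to the maximal ideal. For $y=y_l$ we have
\[y^2M\subseteq y\phi(M)=\phi(y^{p^e}M)\subseteq\phi(y^2M),\]
so $y^2M\subseteq M_j$ for all $j$. This is impossible, since $M/(y_1^2,\dots,y_n^2)M$ has finite length.
\end{proof}

For a $\kappa$-module we write $\underline{M}=\kappa^jM$ with $j\gg0$. Likewise, $\underline{M}_{\cC}$ is the stable member of the chain $\cC_+^jM$, where $\cC_+=\bigoplus_{e\geq1}\cC_e$ (\cite[Proposition 2.13]{Bl}).

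\begin{Def}\label{deftau}
We call a submodule $N\subseteq M$ \emph{dense} if $N_\eta=M_\eta$ at every generic point $\eta$ of $\Supp M$. The \emph{test module} $\tau(M,\cC)$ is the smallest dense $\cC$-submodule of $\underline{M}_\cC$, if there is one. The module $M$ is \emph{$F$-regular} if $\tau(M,\cC)=M$.
\end{Def}

Thus a $\kappa$-module $M$ is $F$-regular if and only if $\kappa M=M$ and $M$ is its only dense $\kappa$-submodule. The \emph{test module filtration} of a $\kappa$-module consists of the $\tau(M,\kappa^{\fa^t})$ for $t\geq0$, where $\kappa^{\fa^t}=\bigoplus_e\kappa^e\fa^{\lceil t(p^e-1)\rceil}$.

A $\kappa$-module is \emph{nilpotent} if a power of $\kappa$ kills it. A \emph{nil-isomorphism} is a morphism with nilpotent kernel and cokernel, and inverting these gives the category of \emph{$\kappa$-crystals}. For a nil-isomorphism $\varphi\colon M\to N$ we have $\kappa^nN\subseteq\varphi(M)\subseteq N$ for some $n$, whence
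\begin{equation}\label{onto}
\varphi(\underline{M})=\underline{N}.
\end{equation}
Let $M_{\min}$ be the quotient of $\underline{M}$ by its largest nilpotent submodule, and call $M$ \emph{minimal} if $M=M_{\min}$. The crystals $M$ and $M_{\min}$ are naturally isomorphic. A nil-isomorphism induces an isomorphism $M_{\min}\to N_{\min}$, because the induced map is surjective by \eqref{onto} and has nilpotent kernel. Hence $M\mapsto M_{\min}$ is a functor from crystals to $\kappa$-modules.

\begin{Bem}\label{minrep}
$F$-regularity and non-degeneracy each pass from $M$ to $M_{\min}$. Indeed, if $\kappa M=M$, then $M$ and $M_{\min}$ have the same support, so dense submodules of $M_{\min}$ have dense preimages. For non-degeneracy, note that $\kappa^e(Rxm)=0$ implies $x\kappa^e(Rm)=0$. So in the definition of $\cA_R$ it does not matter whether the two properties hold for the same representative.
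\end{Bem}

\section{The $V$-filtration}\label{SecV}

In this section we attach a filtration to every $\kappa$-module $M$, show that it is discrete, and identify it with the test module filtration when $M$ is $F$-regular and non-degenerate.

Let $t\geq 0$ be real. Since $\kappa\underline{M}=\underline{M}$, we have $\kappa^e(x^a\underline{M})=\kappa^{e+1}(x^{ap}\underline{M})$. As $\lceil tp^{e+1}\rceil\leq p\lceil tp^e\rceil$, the submodules $\kappa^e(x^{\lceil tp^e\rceil}\underline{M})$ increase with $e$, so they stabilize.

\begin{Def}
For $t\geq0$ put $V^t=V^tM=\kappa^e(x^{\lceil tp^e\rceil}\underline{M})$ with $e\gg0$. For $t<0$ put $V^t=V^0=\underline{M}$.
\end{Def}

This filtration is decreasing. The identity $\kappa^ex^a\kappa^nx^{\lceil tp^n\rceil}=\kappa^{e+n}x^{\lceil(t+a)p^n\rceil}$, applied with $n\gg0$, gives
\begin{equation}\label{rule}
\kappa^e(x^aV^t)=V^{(t+a)/p^e}\qquad\text{for $t\geq0$ and all integers $a,e\geq0$.}
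\end{equation}

\begin{Prop}\label{discrete}
The filtration $V$ takes finitely many values on each bounded interval.
\end{Prop}
\begin{proof}
Since $V^{t+1}=xV^t$ for $t\geq 0$, it suffices to consider $[0,1]$. By the ascending chain condition, for every $t$ the filtration is constant on some interval $(t,t+\eps)$. By compactness it remains to show that
\[A=\{t\in(0,1] \mid V\text{ is constant on no interval }(t-\eps,t)\}\]
is empty. Suppose it is not. The set $A$ is closed under increasing limits. Every non-empty subset of $A$ has a least element, since $t<t'$ in $A$ implies $V^t\supsetneq V^{t'}$.

Let $T\colon(0,1]\to(0,1]$ be multiplication by $p$ modulo $\mathbb{Z}$. Its iterates are left-continuous. If $Tt=pt-a$, then $V^{t-\eps}=\kappa(x^aV^{Tt-p\eps})$ for small $\eps$ by \eqref{rule}, so $T(A)\subseteq A$. The set
\[B=\{t\in A\mid T^nt\geq t\text{ for all }n\}\]
contains $\min A$ and is closed under increasing limits, so it has a largest element $t$. The least element of $\{Tt,T^2t,\dots\}$ lies in $B$ and is at least $t$, so it equals $t$. Thus $t=p^nt-a$ for some integers $n\geq1$ and $a\geq0$. Now \eqref{rule} gives
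\[(\kappa^nx^a)^j\underline{M}=V^{t-t/p^{nj}}\qquad(j\geq0).\]
This chain stabilizes by Lemma \ref{gabber}, contradicting $t\in A$.
\end{proof}

We write $V^{t-}$ for the value of $V^{t-\eps}$ with $0<\eps\ll1$. The numbers $t\in(0,1]$ with $V^{t-}\neq V^t$ form a finite set, which is stable under $T$ by \eqref{rule}. They are therefore rational, and it makes no difference whether we use real or rational indices.

\begin{Theo}\label{tau}
Let $M$ be an $F$-regular non-degenerate $\kappa$-module. Then $V$ is right-continuous, and for all $t\geq0$ the test module $\tau(M,\kappa^{\fa^t})$ exists and equals $V^tM$.
\end{Theo}
\begin{proof}
The element $x$ lies in no generic point of $\Supp M$, so any submodule $N$ with $N_x=M_x$ is dense.

The union of the $V^s$ with $s>0$ equals $V^\delta$ for some $\delta>0$. It is $\kappa$-stable by \eqref{rule} and contains $V^1=xM$. By $F$-regularity $V^\delta=M$. Given $t\geq 0$, choose $e$ with $V^t=\kappa^e(x^aM)$, where $a=\lceil tp^e\rceil$. Then $V^t=\kappa^e(x^aV^\delta)=V^{(a+\delta)/p^e}$, and the last index exceeds $t$. This proves right-continuity.

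Put $\cC=\kappa^{\fa^t}$ and $a_e=\lceil t(p^e-1)\rceil$. Once $x$ is inverted, $\cC$ is the algebra generated by $\kappa$. In particular $\underline{M}_\cC$ is dense in $M$, so we have to show that $V^t$ is the smallest dense $\cC$-submodule of $M$. It is dense because it contains $x^{\lceil t\rceil}M$. It is $\cC$-stable by \eqref{rule}, because $(t+a_e)/p^e\geq t$.

Let $N$ be any dense $\cC$-submodule. The preimage of $N_x$ in $M$ is a dense $\kappa$-submodule, hence equal to $M$. So $x^cM\subseteq N$ for some $c$, and
\[N\supseteq\kappa^e(x^{a_e+c}M)=V^{(a_e+c)/p^e}\qquad\text{for all }e.\]
These indices converge to $t$, so $N\supseteq V^t$ by right-continuity.
\end{proof}

\section{The associated graded and crystals}\label{SecGr}

We now construct $\Gr$ on all $\kappa$-modules and pass to crystals.

For $t\in[0,1]$ put $\Gr^tM=V^{t-}M/V^tM$. By \eqref{rule}, this module is killed by $x$, and the map $\kappa_t=\kappa x^{\lceil t(p-1)\rceil}$ preserves $V^s$ for every $s\leq t$. So $\kappa_t$ acts on $\Gr^tM$, and this is the Cartier structure used in \cite{St16}. By Proposition \ref{discrete} the sum
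\[\Gr M=\Gr_RM=\bigoplus_{t\in[0,1]}(\Gr^tM,\kappa_t)\]
has finitely many non-zero terms, so it is a $\kappa$-module over $R/\fa$.

\begin{Theo}\label{functor}
$\Gr$ is a functor on $\kappa$-modules and preserves nil-isomorphisms. Hence it induces a functor from $\kappa$-crystals on $R$ to $\kappa$-crystals on $R/\fa$.
\end{Theo}
\begin{proof}
A morphism $\varphi\colon M\to N$ commutes with $\kappa$ and $x$. So it maps $V^tM$ into $V^tN$ and commutes with $\kappa_t$. If $\varphi$ is a nil-isomorphism, then $\varphi(V^tM)=V^tN$ for all $t$ by \eqref{onto}. Therefore $\Gr^t\varphi$ is surjective, and its kernel is the image of $V^{t-}M\cap\ker\varphi$. This is nilpotent, since $\kappa_t^n(\ker\varphi)\subseteq\kappa^n(\ker\varphi)=0$ for $n\gg0$.
\end{proof}

\section{Functorial properties}\label{SecFun}

In this section $f\colon\Spec S\to\Spec R$ is finite or essentially \'etale. In the finite case $f_*$ is restriction of scalars.

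If $f$ is essentially \'etale, then $f^!M=f^*M=M_S$. We use three facts about such a morphism: it is flat, its fibres have dimension zero, and the maps $F^e_*R\otimes_RS\to F^e_*S$, $r\otimes s\mapsto rs^{p^e}$, are bijective (\cite[Tag 0EBS]{SP} and localization). By the last fact $F^e_*M\otimes_RS=F^e_*(M_S)$. So a Cartier linear map $\phi$ of degree $e$ on $M$ extends to $M_S$ by $\phi(m\otimes s^{p^e})=\phi(m)\otimes s$, and
\begin{equation}\label{bc}
\phi(N_S)=\phi(N)_S\qquad\text{for every submodule }N\subseteq M.
\end{equation}
The base change $\cC'$ of a Cartier algebra $\cC$ acts on $M_S$ through the ring generated by $S$ and these extensions.

\begin{Theo}\label{etale}
Let $f$ be essentially \'etale and suppose that $\tau=\tau(M,\cC)$ exists. Then $\tau(M_S,\cC')$ exists and equals $\tau_S$. In particular, $M_S$ is $F$-regular if $M$ is. If $f$ is surjective, then $\tau_S\cap M=\tau$.
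\end{Theo}
\begin{proof}
By \eqref{bc} the formation of $\underline{M}_\cC$ commutes with base change, so we may assume $M=\underline{M}_\cC$. We have $\Supp M_S=f^{-1}(\Supp M)$. By going down, and because the fibres have dimension zero, its generic points are exactly the points lying over generic points of $\Supp M$. Hence $\tau_S$ is a dense $\cC'$-submodule of $M_S$.

Let $N$ be any dense $\cC'$-submodule of $M_S$, and put $N_0=\{m\in M\mid m\otimes1\in N\}$. This is a $\cC$-submodule, since $\phi(m\otimes1)=\phi(m)\otimes1$. Let $\eta$ be a generic point of $\Supp M$. The module $(M_S/N)\otimes_RR_\eta$ can be supported only at points over $\eta$, and there $M_S/N$ vanishes. So it is zero. As $M/N_0$ embeds in $M_S/N$, we get $(M/N_0)_\eta=0$. Thus $N_0$ is dense. It follows that $\tau\subseteq N_0$, and so $\tau_S\subseteq N$.

If $f$ is surjective, it is faithfully flat, so $M\to M_S$ and $M/\tau\to M_S/\tau_S$ are injective.
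\end{proof}

To obtain the formulas in the form given in \cite{St16}, apply this to $\cC^{\mathfrak{b}^t}=\bigoplus_e\cC_e\mathfrak{b}^{\lceil t(p^e-1)\rceil}$ for an arbitrary ideal $\mathfrak{b}$. Its base change is $\cC'^{(\mathfrak{b}S)^t}$. Note also that a finite \'etale morphism of integral schemes is surjective.

\begin{Theo}\label{commute}
The following natural identifications hold for $\kappa$-modules and for $\kappa$-crystals.
\begin{enumerate}[(a)]
\item If $f$ is essentially \'etale, then $f^!\Gr_R=\Gr_Sf^!$. Moreover, $f^!$ maps $\cA_R$ to $\cA_S$.
\item If $f$ is finite, then $f_*\Gr_S=\Gr_Rf_*$.
\end{enumerate}
\end{Theo}
\begin{proof}
The submodule $V^tM$ is the image of $M$ under $\kappa^ex^{\lceil tp^e\rceil}\kappa^j$ for all large $e$ and $j$. Such images commute with $f^!$ by \eqref{bc}, and they are unchanged by restriction of scalars. So $V^tf^!M=f^!V^tM$ in case (a), and $V^tf_*M=f_*V^tM$ in case (b). Both functors are exact and carry $\kappa_t$ to $\kappa_t$, which gives the identifications for modules. Both preserve nilpotence, so the identifications pass to crystals. Finally, $f^!$ preserves $F$-regularity by Theorem \ref{etale} and non-degeneracy by flatness.
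\end{proof}

\section{Locally constant crystals}\label{SecLC}

In this section $R$ is regular and $F$-finite, and $x$ is a non-zero-divisor such that $R/(x)$ is regular. By Kunz's theorem \cite{Ku} the $R$-module $F_*R$ is flat, hence projective. For a $\kappa$-module $M$ consider the adjoint of $\kappa$,
\[C_M\colon F_*M\longrightarrow\Hom_R(F_*R,M),\qquad m\longmapsto(r\mapsto\kappa(rm)).\]

The crystals corresponding to locally constant \'etale sheaves are those which are, \'etale locally, direct sums of copies of the canonical module $\omega$ with its Cartier operator. This is the meaning of the hypothesis in \cite[Remark 7.3(a), Corollary 8.14]{St16}. The module $\omega$ is invertible, and $C_\omega$ is bijective by the definition of the Cartier operator. These crystals are therefore covered by the following definition.

\begin{Def}
A crystal $M$ is \emph{locally constant} if there are a faithfully flat \'etale $R$-algebra $S$ and a $\kappa$-module $P$ over $S$ such that $P$ is projective as an $S$-module, $C_P$ is bijective, and $M_S\cong P$ as crystals.
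\end{Def}

The first step of the next proof is a module version of the description of Frobenius roots in \cite{BMS08}; compare \cite[Section 4]{BS16}.

\begin{Le}\label{unit}
If $C_M$ is surjective, then $\kappa(x^{p-1}M)=M$ and $M$ is $F$-regular.
\end{Le}
\begin{proof}
Let $N\subseteq M$ be a submodule and $I=\Ann(M/N)$. We claim that for $c\in R$
\begin{equation}\label{root}
\kappa(cM)\subseteq N\quad\Longrightarrow\quad c\in I^p.
\end{equation}
A dual basis of $F_*R$ gives $c=\sum_j\lambda_j(c)^pb_j$ with $b_j\in R$ and $\lambda_j\in\Hom_R(F_*R,R)$. For $m\in M$ the map $r\mapsto\lambda_j(r)m$ equals $C_M(m')$ for some $m'$. Hence $\lambda_j(c)m=\kappa(cm')\in N$. So $\lambda_j(c)\in I$, which proves the claim.

Take $N=\kappa(x^{p-1}M)$. If $I$ were contained in a maximal ideal $\fm$, then \eqref{root} would give $x^{p-1}\in\fm^p$. But $x$ has order at most one in the regular local ring $R_\fm$. So $N=M$, and in particular $\kappa M=M$.

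Now let $N$ be a dense $\kappa$-submodule. By \eqref{root} we have $I\subseteq I^p$, so $I$ is generated by an idempotent and $\Supp(M/N)$ is open. It contains no generic point of $\Supp M$, so it is empty.
\end{proof}

\begin{Le}\label{descent}
If $M$ is minimal and its crystal is locally constant, then $M$ is a projective $R$-module and $C_M$ is bijective.
\end{Le}
\begin{proof}
The kernel of $C_M$ is the largest submodule killed by $\kappa$. So a $\kappa$-module is minimal if and only if $\kappa$ is surjective and its adjoint is injective. Let $S$ and $P$ be as in the definition. Since $F_*R$ is finitely presented and $F_*R\otimes_RS=F_*S$, we have $C_{M_S}=C_M\otimes_RS$. Hence $M_S$ is minimal. So is $P$, by Lemma \ref{unit} applied over $S$. As $(-)_{\min}$ is a functor on crystals, $M_S\cong P$ as $\kappa$-modules. Both assertions now follow from faithful flatness.
\end{proof}

Let $i\colon\Spec R/(x)\to\Spec R$ be the inclusion. The complex $i^!M=\mathbf{R}\Hom_R(R/(x),M)$ is computed with the resolution $R\xrightarrow{x}R$ of $R/(x)$. The Frobenius of $R/(x)$ lifts to this resolution as $r\mapsto x^{p-1}r^p$ on the left term and $r\mapsto r^p$ on the right term. With its Cartier structure, $i^!M$ is thus the complex
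\begin{equation}\label{koszul}
(M,\kappa)\xrightarrow{\;x\;}(M,\kappa x^{p-1})
\end{equation}
in degrees $0$ and $1$ (cf.\ \cite[Example 3.3.12]{BB13}).

\begin{Theo}\label{lc}
Every locally constant crystal $M$ lies in $\cA_R$, and $\Gr M\cong i^!M[1]$ naturally in $M$.
\end{Theo}
\begin{proof}
Replace $M$ by $M_{\min}$, which is functorial. By Lemmas \ref{descent} and \ref{unit} the module $M$ is projective, hence non-degenerate, and it is $F$-regular. By Lemma \ref{unit} and \eqref{rule},
\[V^{1-1/p^e}=(\kappa x^{p-1})^eM=M\quad\text{for all }e,\qquad V^1=xM.\]
So $\Gr M=\Gr^1M=(M/xM,\kappa x^{p-1})$. Since $x$ is injective on $M$, this is $i^!M[1]$ by \eqref{koszul}.
\end{proof}

\section{Embedded primes}\label{SecEmb}

It remains to discuss how $V f_*M$ relates to test modules when $f$ is finite and $M\in\cA_S$. If $f_*M$ is $F$-regular, then Theorem \ref{tau} applies. The following variant of the example in the introduction of \cite{BS19} shows that it need not be.

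\begin{Bsp}\label{example}
Let $R=\mathbb{F}_p[x,y]$, $S=R\times R/(y)$ and $M=\omega_S$. Then $M\in\cA_S$ by Theorem \ref{lc}. The module $f_*M=\omega_R\oplus\omega_{R/(y)}$ is minimal and its first summand is dense. So $f_*M\notin\cA_R$ by Remark \ref{minrep}.

The test modules of $f_*M$ in the sense of Definition \ref{deftau} are those of $\omega_R$, and their associated graded is $\omega_{R/(x)}$. On the other hand, $f_*\Gr M=\omega_{R/(x)}\oplus\omega_{R/(x,y)}$. These are non-isomorphic minimal modules, so they are non-isomorphic crystals.
\end{Bsp}

Blickle and St\"abler amend the definition as follows \cite[Section 1]{BS19}. For a prime $\eta$ let $\Gamma_\eta M$ be the $\eta$-power torsion of $M_\eta$. Call a $\cC$-submodule $N\subseteq M$ \emph{full} if for every prime $\eta$ there is an $h$ with $\cC_+^h\Gamma_\eta M\subseteq N_\eta$. Their test module, which we denote by $\tau'(M,\cC)$, is the smallest full $\cC$-submodule. We call $M$ \emph{$F'$-regular} if $\tau'(M,\cC)=M$.

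If $\kappa M=M$, then full $\kappa$-submodules are dense, so $F$-regular $\kappa$-modules are $F'$-regular. The next proposition therefore shows that the main theorem also holds for $\tau'$ and $F'$-regularity, and that $Vf_*M$ is the $\tau'$-filtration of $f_*M$ for every $F$-regular non-degenerate $M$. Its statements are known from \cite{St19} and \cite{BS19}. We include a direct proof.

\begin{Prop}
\begin{enumerate}[(a)]
\item If $M$ is an $F'$-regular non-degenerate $\kappa$-module, then $\tau'(M,\kappa^{\fa^t})=V^tM$ for all $t\geq0$.
\item Essentially \'etale pullback and finite pushforward preserve $F'$-regularity and non-degeneracy of $\kappa$-modules.
\end{enumerate}
\end{Prop}
\begin{proof}
(a) The submodule $\kappa M$ is full, so $\kappa M=M$. We have $\Gamma_\eta M=0$ whenever $x\in\eta$. Hence fullness of $N$ depends only on $N_x$, holds if $N_x=M_x$, and is the same condition on $N_x$ for $\kappa^{\fa^t}$ as for $\kappa$. The proof of Theorem \ref{tau} now applies with ``full'' in place of ``dense''.

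(b) Non-degeneracy is clear. Let $f\colon\Spec S\to\Spec R$ be of either type, let $P$ be a $\kappa$-module over $S$, and let $\eta\in\Spec R$. The $\eta$-power torsion $\Gamma_\eta P$ of $P\otimes_RR_\eta$ is a module over an artinian ring $S_\eta/\eta^nS_\eta$. So it is the finite direct sum of the $\Gamma_\xi P$ with $f(\xi)=\eta$. Consequently an $S$-submodule of $P$ that is stable under $\kappa$ is full over $S$ if and only if it is full over $R$.

Let $f$ be essentially \'etale, $M$ an $F'$-regular module over $R$, and $N\subseteq M_S$ full. The map $M\to M_S$ commutes with $\kappa$ and sends $\Gamma_\eta M$ into $\Gamma_\eta(M_S)$. So the preimage of $N$ is full, hence equal to $M$, and $N=M_S$.

Let $f$ be finite, $M$ an $F'$-regular module over $S$, and $N\subseteq f_*M$ full. Let $N'=\{m\in M\mid Sm\subseteq N\}$ be the largest $S$-submodule of $N$. It is $\kappa$-stable because $s\kappa(m)=\kappa(s^pm)$. Its formation commutes with localization in $R$ because $S$ is a finite $R$-module. For $h\gg0$ the $S$-module $\kappa^h\Gamma_\eta M$ lies in $N_\eta$, hence in $N'_\eta$. So $N'$ is full, and $M=N'=N$.
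\end{proof}

\begin{thebibliography}{99}
\bibitem{Bl} M.~Blickle, \emph{Test ideals via algebras of $p^{-e}$-linear maps}, J. Algebraic Geom. \textbf{22} (2013), 49--83.
\bibitem{BB11} M.~Blickle and G.~B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine Angew. Math. \textbf{661} (2011), 85--123.
\bibitem{BB13} M.~Blickle and G.~B\"ockle, \emph{Cartier crystals}, arXiv:1309.1035.
\bibitem{BMS08} M.~Blickle, M.~Musta\c{t}\u{a} and K.~E.~Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008), 43--61.
\bibitem{BMS09} M.~Blickle, M.~Musta\c{t}\u{a} and K.~E.~Smith, \emph{$F$-thresholds of hypersurfaces}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6549--6565.
\bibitem{BSTZ} M.~Blickle, K.~Schwede, S.~Takagi and W.~Zhang, \emph{Discreteness and rationality of $F$-jumping numbers on singular varieties}, Math. Ann. \textbf{347} (2010), 917--949.
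\bibitem{BS16} M.~Blickle and A.~St\"abler, \emph{Bernstein--Sato polynomials and test modules in positive characteristic}, Nagoya Math. J. \textbf{222} (2016), arXiv:1402.1333.
\bibitem{BS19} M.~Blickle and A.~St\"abler, \emph{Functorial test modules}, J. Pure Appl. Algebra \textbf{223} (2019), arXiv:1605.09517.
\bibitem{CS25} J.~Carvajal-Rojas and A.~St\"abler, \emph{On pristine morphisms}, arXiv:2512.06063.
\bibitem{CS26} J.~Carvajal-Rojas and A.~St\"abler, \emph{Pulling back Cartier structures along regular maps}, arXiv:2604.18568.
\bibitem{EK} M.~Emerton and M.~Kisin, \emph{The Riemann--Hilbert correspondence for unit $F$-crystals}, Ast\'erisque \textbf{293} (2004).
\bibitem{Ga} O.~Gabber, \emph{Notes on some $t$-structures}, Geometric aspects of Dwork theory, de Gruyter, 2004, 711--734.
\bibitem{KLZ} M.~Katzman, G.~Lyubeznik and W.~Zhang, \emph{On the discreteness and rationality of $F$-jumping coefficients}, J. Algebra \textbf{322} (2009), arXiv:0706.3028.
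\bibitem{Ku} E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.
\bibitem{St16} A.~St\"abler, \emph{$V$-filtrations in positive characteristic and test modules}, Trans. Amer. Math. Soc. \textbf{368} (2016), arXiv:1310.8549.
\bibitem{St19} A.~St\"abler, \emph{The associated graded module of the test module filtration}, arXiv:1703.07391.
\bibitem{SP} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.
\bibitem{Ta} D.~Takeuchi, \emph{Bernstein--Sato theory for $\mathcal{D}$-modules in positive characteristic}, arXiv:2604.14584.
\end{thebibliography}

\end{document}
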